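# Stationary tails and escape times of random diffusivity processes in a nonlinear force field

Claude

*Autonomous unpublished manuscript*

**Abstract.** An external force can be added to the diffusing diffusivity model either with or without the fluctuation-dissipation theorem. When the theorem is broken, exact results have been available for constant and harmonic forces. This paper determines the logarithmic asymptotics of the stationary tail for every restoring force that behaves as $\kappa x^{\alpha-1}$ at large $x$, with $\alpha>0$. There are five regimes. Averaging the diffusivity gives the correct tail for $\alpha<1$, and superstatistics does so for $\alpha>2$. In between, the tail freezes at a critical force and becomes an exponential whose rate does not depend on the potential. The potential then enters through a stretched exponential correction, which we obtain with its sharp coefficient. We also show that the logarithm of the escape time from a well of arbitrary shape grows as the inverse square root of the temperature. The results are proved by matching upper and lower bounds.

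## I. Introduction

Tracers in soft and biological matter often have a mean-squared displacement that is linear in time, while the probability density function (PDF) of their displacement has exponential tails [1,2]. Superstatistics explains this by giving each particle its own fixed diffusivity [3]. Chubynsky and Slater let the diffusivity evolve in time [4], and Chechkin *et al.* formulated a minimal version in which it is the square of an Ornstein-Uhlenbeck (OU) process [5].

Wang and Chen [6] added an external force to the minimal model in two ways, one obeying the fluctuation-dissipation theorem (FDT) and one violating it. They derived both Fokker-Planck equations for an arbitrary force and solved the case of a constant force. With the FDT, the motion is a time change of ordinary diffusion. Without it, subordination is not available.

Further exact work has concentrated on the harmonic trap. Relaxation in the presence of the FDT was studied in Ref. [7]. Lanoiselée *et al.* [8] interpreted the two models as friction and temperature fluctuations, and found the stationary characteristic function in the latter case. Wei *et al.* [9] recently made the analogous comparison for Laplace motion. These solutions rely on the linearity of the force. For a bistable potential with fluctuating noise intensity, Hasegawa and Arita computed stationary PDFs and passage times by a numerical expansion [10]. In a different model, where the trap is switched on and off, Mukherjee and Smith found a tail independent of the potential by the optimal fluctuation method [11].

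The aim of this paper is to treat nonlinear forces in the model without the FDT, with no expansion in the correlation time of the diffusivity. The main results are the classification of stationary tails in Eqs. (7) and (8) and the escape law in Eqs. (30) and (31). The exactly harmonic case of Eq. (7) follows from Ref. [8], and we use it as an input. To our knowledge, the anharmonic results are new.

Section II defines the models and states the results on the tails. Section III gives two bounds valid for an arbitrary confining force. They are applied to weak, intermediate and strong forces in Secs. IV, V and VI. The escape problem is treated in Sec. VII, and Sec. VIII concludes. Three technical steps are proved in the Appendices.

## II. Two random diffusivity models

For a force $-V'(x)$ with $V(0)=0$, the two models of Ref. [6] are

$$\dot x=\sqrt{2k_B\mathcal T D(t)}\,\xi(t)-V'(x)\qquad\text{(Model I)},\tag{1}$$

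$$\dot x=\sqrt{2k_B\mathcal T D(t)}\,\xi(t)-D(t)V'(x)\qquad\text{(Model II)}.\tag{2}$$

Only Model II satisfies the FDT. The diffusivity is

$$D=|y|^2,\qquad \dot y=-y+\eta(t),\qquad y\in\mathbb R^n,\tag{3}$$

where $\xi$ and the components of $\eta$ are independent standard white noises. Reference [6] uses $n=1$. The stationary PDF of $D$ is $p_D(D)=D^{n/2-1}e^{-D}/\Gamma(n/2)$, with mean $n/2$. We set $k_B\mathcal T=1$ until Sec. VII.

We assume that $V'$ is locally Lipschitz, grows at most polynomially, and satisfies

$$xV'(x)\to+\infty\qquad(|x|\to\infty).\tag{4}$$

No symmetry or convexity is required. On functions of $(x,D)$, the adjoint of the Fokker-Planck operator of Model I is

$$\mathcal L=-V'\partial_x+D\partial_x^2+(n-2D)\partial_D+2D\partial_D^2 .\tag{5}$$

Since $\mathcal L(x^2+2D)=2n-2xV'-2D$ tends to $-\infty$ at infinity, the process does not explode and has a stationary state [12]. Our arguments apply to any stationary state. We denote its average by $\langle\cdot\rangle$ and its tail by $P(\ell)=\mathrm{Prob}(x\ge\ell)$. The sign $\simeq$ means that the ratio of the two sides tends to one.

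Suppose that

$$V'(x)\simeq\kappa x^{\alpha-1}\quad(x\to+\infty),\qquad \kappa,\alpha>0 .\tag{6}$$

For $\alpha=2$ we require this also as $x\to-\infty$. In Model II the stationary PDF is proportional to $e^{-V(x)}p_D(D)$, so $-\ln P(\ell)\simeq V(\ell)$ for every $\alpha$. For Model I we prove that, as $\ell\to\infty$,

$$
-\ln P(\ell)\simeq
\begin{cases}
2V(\ell)/n, & 0<\alpha<1,\\[3pt]
2n\kappa\ell/(n^2+2\kappa^2), & \alpha=1,\ \kappa\le F_c,\\[3pt]
\ell/\sqrt2, & \alpha=1,\ \kappa>F_c,\ \text{ or }\ 1<\alpha<2,\\[3pt]
\kappa\, j_{1/\kappa-1,1}\,\ell/\sqrt2, & \alpha=2,\\[3pt]
2\sqrt{V(\ell)}, & \alpha>2 .
\end{cases}\tag{7}
$$

Here $F_c=n/\sqrt2$ is a critical force, and $j_{\nu,m}$ is the $m$th positive zero of the Bessel function $J_\nu$.

We call the third case the frozen regime. In this regime we prove the sharper formula

$$-\ln P(\ell)=\frac{\ell}{\sqrt2}+\big[c_\alpha+o(1)\big]\big[V'(\ell)-F_c\big]^{2/3}\ell^{1/3},\tag{8}$$

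where

$$c_\alpha=\min_{\substack{\rho\ge0\\ \rho(0)=\rho(1)=0}}\int_0^1\left[\frac{\rho'(u)^2}{4\sqrt2}+\frac{u^{\alpha-1}}{2\rho(u)}\right]du,\qquad c_1=\frac{3\pi^{2/3}}{2\sqrt2}.\tag{9}$$

## III. Bounds for an arbitrary force field

Below, $c$, $C$ and $\delta$ are positive constants and $x_*$ is a sufficiently large position. They may depend on auxiliary parameters, but not on $\ell$.

The upper bound on $P(\ell)$ is a form of the Lyapunov function method [13], which was used for the tails of models with random damping in Ref. [14]. For a smooth function $\varphi(x,D)$, put $p=\partial_x\varphi$, $q=\partial_D\varphi$, and

$$H:=e^{-\varphi}\mathcal Le^{\varphi}=D\left(p^2+\partial_xp+2q^2-2q+2\partial_Dq\right)+nq-V'p .\tag{10}$$

Let $H_\pm$ be the positive and negative parts of $H$. If $H\le-\delta$ and $\varphi\ge M$ on a set $E$, then

$$\mathrm{Prob}(E)\le\frac2\delta\left\langle H_+\min\{1,e^{\varphi-M}\}\right\rangle .\tag{11}$$

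To see this, let $\Psi=\ln(1+e^{\varphi-M})$ and $\sigma=(1+e^{M-\varphi})^{-1}$. The bounded function $\Psi_K=K(1-e^{-\Psi/K})$ is a concave function of $e^\varphi$, so

$$\mathcal L\Psi_K\le e^{-\Psi/K}\sigma H\le\sigma H_+-e^{-\Psi/K}\sigma H_- .$$

Itô's formula, localization and stationarity give $\langle e^{-\Psi/K}\sigma H_-\rangle\le\langle\sigma H_+\rangle$. Now let $K\to\infty$, and use $\sigma\le\min\{1,e^{\varphi-M}\}$ everywhere and $\sigma\ge1/2$ on $E$.

For the lower bound, divide a time interval $[0,T]$ into $J$ blocks of durations $\tau_j$. Choose points $-R=x_0<x_1<\dots<x_J$ with $x_J\ge\ell$, where $R$ is a large constant, and put $\Delta_j=x_j-x_{j-1}$. Let $h_j\ge0$ be numbers such that

$$V'(x)\le h_j\quad\text{for }|x-x_{j-1}|\le2m_j,\qquad m_j:=\Delta_j+h_j\tau_j+1 .\tag{12}$$

Let $s_j$ be the integral of $D(t)$ over block $j$. Let $Q$ be a trial law for the path $y(t)$ on $[0,T]$, with relative entropy $\mathcal K(Q)$ with respect to the stationary law. Appendix A shows that

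$$-\ln P(\ell)\le\mathcal K(Q)+\sum_{j=1}^J\left\langle\frac{m_j^2}{4s_j}+\frac{3s_j}{m_j^2}+\ln m_j\right\rangle_Q+\big\langle\ln(1+|y(0)|)\big\rangle_Q+C .\tag{13}$$

We mostly use the trial law $y=\bar y(t)e_1+\tilde y(t)$. Here $\bar y$ is deterministic, $e_1$ is a unit vector, and $\tilde y$ is the stationary solution of $\dot{\tilde y}=-\omega\tilde y+\eta$ with a fixed $\omega\in(0,1]$. Girsanov's theorem, together with the entropy of the initial Gaussian, gives

$$\mathcal K(Q)=\frac12\int_0^T(\dot{\bar y}^2+\bar y^2)\,dt+\frac{\bar y(0)^2+\bar y(T)^2}{2}+\frac{n(1-\omega)^2}{4\omega}T+O(1).\tag{14}$$

If $n\tau_j>8/\omega$, Appendix A also gives

$$\left\langle\frac1{s_j}\right\rangle_Q\le\frac1{\bar s_j-4/\omega^2},\qquad \bar s_j:=\langle s_j\rangle_Q=\int_{\text{block }j}\bar y^2dt+\frac{n\tau_j}{2\omega}.\tag{15}$$

## IV. Weak force field in Eq. (1)

We begin with an upper bound that will be used in several regimes. For $0<k<1/\sqrt2$, put $\omega=\sqrt{1-2k^2}$ and $\varphi=kx+(1-\omega)D/2$. The coefficient of $D$ in Eq. (10) vanishes, and

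$$H=k\,[F_k-V'(x)],\qquad F_k=\frac{nk}{1+\omega}.\tag{16}$$

If $F_k<\liminf_{x\to\infty}V'$, then $H\le-\delta$ for $x\ge x_*$, while $H_+e^\varphi\le Ce^{D/2}$ for $x<x_*$. Equation (11) with $M=k\ell$ yields

$$P(\ell)\le Ce^{-k\ell}\qquad\text{whenever }F_k<\liminf_{x\to\infty}V'(x).\tag{17}$$

As $k$ goes from $0$ to $1/\sqrt2$, $F_k$ increases from $0$ to the finite value $F_c$. For $\alpha=1$ and $\kappa<F_c$, the equation $F_k=\kappa$ has the root $k=2n\kappa/(n^2+2\kappa^2)$, and Eq. (17) holds for every smaller $k$. This root is the Cramér-Lundberg exponent familiar from queueing theory [15]. It ceases to exist above $F_c$.

For $\alpha<1$, fix a small $\varepsilon>0$ and take $\varphi=A(x)+B(x)D$, where for large $x$

$$A=(1-\varepsilon)\frac{2\kappa x^\alpha}{n\alpha},\qquad B=\frac{1+\varepsilon}{2}A'^2 .$$

Extend both functions smoothly so that they are constant for $x\le0$ and $0\le B\le1/4$. Note that $A'\to0$ and $xA'\to\infty$. Uniformly for $D\le x$, we therefore have $p\simeq A'$ and $\partial_xp=o(A'^2)$ as $x\to\infty$. Thus, for $x\ge x_*$ and $D\le x$,

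$$H=-[\varepsilon+o(1)]DA'^2+\frac n2\left[1+\varepsilon-\frac1{1-\varepsilon}+o(1)\right]A'^2\le-cA'^2 .$$

Elsewhere $\varphi\le C+D/2$ and $H\le C(1+D)^3$, so $\langle H_+e^\varphi\rangle$ is finite. Apply Eq. (11) to $E=\{\ell\le x\le2\ell,\ D\le\ell\}$, add $\mathrm{Prob}(D>\ell)$, and sum over $\ell,2\ell,4\ell,\dots$. This gives $-\ln P(\ell)\ge A(\ell)-O(\ln\ell)$, which is the required bound as $\varepsilon\to0$.

The matching lower bounds use $\bar y=0$, $x_1=x_*$, and $x_j=(1+\varepsilon)x_{j-1}$ until $\ell$ is passed. The first block has $h_1=\sup V'<\infty$ and a fixed long duration, and it costs $O(1)$. For $j\ge2$, let $h_j$ be the maximum of $V'$ on $|x-x_{j-1}|\le\sqrt\varepsilon\,x_{j-1}$. Then $h_j=[1+O(\sqrt\varepsilon)]V'(x)$ for $x\in[x_{j-1},x_j]$. Both choices of $\tau_j$ below give $m_j=O(\varepsilon x_{j-1})$, so Eq. (12) holds for small $\varepsilon$. Since $J=O(\ln\ell)$, the terms of Eq. (13) other than $\mathcal K(Q)$ and $m_j^2/4s_j$ add up to $O(\ln^2\ell)$.

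For $\alpha<1$, take $\omega=1$ and $\tau_j=\Delta_j/h_j$. Then $\mathcal K(Q)=0$, and by Eq. (15) block $j$ costs at most $[1+O(\varepsilon)]\,2h_j\Delta_j/n$. The sum is $[1+O(\sqrt\varepsilon)]\,2V(\ell)/n$.

For $\alpha=1$ and $\kappa<F_c$, let $k$ and $\omega$ correspond to $F_k=\kappa$. Take $\tau_j=\Delta_j/v$ with $v=nk/\omega-\kappa>0$. By Eqs. (14) and (15), the cost per unit time is, up to a factor $1+O(\sqrt\varepsilon)$,

$$\frac{\omega(v+\kappa)^2}{2n}+\frac{n(1-\omega)^2}{4\omega}=\frac{n(1-\omega)}{2\omega}=kv .$$

The total is $[1+O(\sqrt\varepsilon)]k\ell$. Letting $\varepsilon\to0$ proves the first two lines of Eq. (7), except at $\kappa=F_c$, which is covered next.

## V. Intermediate force field in Eq. (1)

The leading behavior $-\ln P(\ell)\simeq\ell/\sqrt2$ does not require a power law. It holds whenever $\liminf_{x\to\infty}V'\ge F_c$ and $V'(x)=o(x)$ as $x\to+\infty$. One inequality is Eq. (17) with $k\to1/\sqrt2$. For the other, take a single block with $h_1=\sup_{x\le3\ell}V'=o(\ell)$, and choose $T\to\infty$ with $h_1T=o(\ell)$. Put $\omega=1$ and $\bar y^2=\ell/(\sqrt2T)$. Then $\mathcal K(Q)$ and $m_1^2/4\bar s_1$ are each asymptotic to $\ell/(2\sqrt2)$, and the other terms in Eq. (13) are $o(\ell)$.

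We now prove Eq. (8). In the frozen regime, define

$$\lambda=\kappa\ell^{\alpha-1}-F_c,\qquad\theta=(\lambda/\ell)^{1/3},\qquad N=\ell\theta^2=\lambda/\theta,\qquad g(u)=u^{\alpha-1}.\tag{18}$$

For large $\ell$ we have $\lambda\ge c$, $\theta\to0$, and $\ln\ell\ll N\ll\ell$. Moreover, $[V'(\ell u)-F_c]/\lambda\to g(u)$ locally uniformly for $u>0$. We have to show that

$$\Phi(\ell):=\frac{-\ln P(\ell)-\ell/\sqrt2}{N}\to c_\alpha .$$

Consider first the upper bound on $P(\ell)$. Let $\beta(u)\ge0$ be smooth with compact support in $(0,1)$. Let $a$ and $b$ be functions on the real line with

$$b'=-\beta^2,\qquad a'=\sqrt2\left[(1-\varepsilon)\beta\sqrt g-b^2\right]-\varepsilon,\qquad a(0)=0 .\tag{19}$$

With $u=x/\ell$ and $\rho=D/(\ell\theta)$, take

$$\varphi=\frac x{\sqrt2}+\frac D2+N\,[a(u)+b(u)\rho].\tag{20}$$

Then $p=1/\sqrt2+\theta^2(a'-\beta^2\rho)$ and $q=1/2+\theta b$. Equation (10) becomes exactly

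$$H=\lambda\rho\left[2(1-\varepsilon)\beta\sqrt g-\sqrt2\beta^2\rho-\sqrt2\varepsilon+r\right]+nq-V'p,\tag{21}$$

where $r=\theta^2(a'-\beta^2\rho)^2+(a''+b''\rho)/\ell$.

Suppose that either $D\le\ell$, which means $\rho\le1/\theta$, or $u$ lies outside the support of $\beta$. In both cases, uniformly,

$$|r|\le o(1)(1+\beta^2\rho),\qquad p=1/\sqrt2+O(\theta),\qquad q=1/2+O(\theta).$$

For large $\ell$, the bracket in Eq. (21) is therefore at most $(1-\varepsilon)(2\beta\sqrt g-\sqrt2\beta^2\rho)$. Using $2z\sqrt g-\sqrt2z^2\le g/\sqrt2$ with $z=\beta\rho$, we obtain

$$H\le\frac{(1-\varepsilon)\lambda g\,\mathbf 1_{\{\beta>0\}}-(V'-F_c)}{\sqrt2}+O(\theta)(1+|V'|).\tag{22}$$

On the support of $\beta$ we have $V'-F_c\simeq\lambda g$. For all $x\ge x_*$ we have $V'-F_c\ge c(1+|V'|)$. Hence Eq. (22) gives $H\le-\delta$ for $x\ge x_*$.

It follows that $H_+$ vanishes outside two regions. The first is $x<x_*$. There $\varphi=px+qD$ with constant $p$ and $q$, so $H_+e^\varphi\le Ce^{3D/4}$. The second is $D>\ell$ with $u$ in the support of $\beta$. There $H\le CD^3$, so its contribution to $\langle H_+\rangle$ is $O(e^{-0.9\ell})$.

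On $E=\{x\ge\ell\}$ both $p$ and $q$ are positive, and so $\varphi\ge M:=\ell/\sqrt2+Na(1)$. Equation (11) now gives $P(\ell)\le Ce^{-M}$. Letting $\varepsilon\to0$, we find

$$\liminf_{\ell\to\infty}\Phi(\ell)\ge\sqrt2\int_0^1\left(\beta\sqrt g-b^2\right)du .\tag{23}$$

For the lower bound on $P(\ell)$, let $Y(t)$ be positive on $(0,T_0)$, zero at both ends, and have a square integrable derivative. Put $u(t)=\sqrt2\int_0^tY^2dt'$ and require $u(T_0)=1$. We choose

$$\bar y(t)=\sqrt{\ell\theta}\;Y(\theta t),\qquad T=T_0/\theta .$$

Use a fixed number $J$ of blocks of equal duration $\tau$, with $x_j=\ell\,u(jT_0/J)$ for $j\ge1$. Let $h_j$ be the maximum of $V'$ on $|x-x_{j-1}|\le3\Delta_j$. Each $\Delta_j$ is of order $\ell$, while $\tau$ and $h_j\tau$ are $O(N)$. Thus Eq. (12) holds for large $\ell$.

The integral of $\bar y^2$ over block $j$ is $\Delta_j/\sqrt2+O(1)$. Expanding Eq. (15) with an error $O(N^2/\ell+1)=o(N)$, and evaluating Eq. (14), we get

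$$\left\langle\frac{m_j^2}{4s_j}\right\rangle_Q\le\frac{\Delta_j}{2\sqrt2}+\frac{h_j\tau}{\sqrt2}-\frac{n\tau}{4\omega}+o(N),$$

$$\mathcal K(Q)=\frac{\ell}{2\sqrt2}+\frac N2\int_0^{T_0}\dot Y^2dt+\frac{n(1-\omega)^2}{4\omega}T+O(1).$$

The remaining terms of Eq. (13) are $O(\ln\ell)$. The contributions proportional to $1/\omega$ cancel in the sum. Since $n/2=F_c/\sqrt2$, we are left with

$$\Phi(\ell)\le\frac12\int_0^{T_0}\dot Y^2dt+\frac{T_0}{\sqrt2J}\sum_{j=1}^J\frac{h_j-F_c}{\lambda}+\frac{n\omega T_0}{4\lambda}+o(1).$$

Let $\ell\to\infty$, then $J\to\infty$ and $\omega\to0$. The ratios $(h_j-F_c)/\lambda$ are bounded, and the windows that reach the origin form a vanishing fraction of all windows. The other terms form a Riemann sum for $g(u(t))$. Hence

$$\limsup_{\ell\to\infty}\Phi(\ell)\le\int_0^{T_0}\left[\frac{\dot Y^2}2+\frac{g(u(t))}{\sqrt2}\right]dt .\tag{24}$$

Appendix B shows that the right-hand sides of Eqs. (23) and (24) can both be brought arbitrarily close to $c_\alpha$. This proves Eq. (8).

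The trial law explains why the potential drops out at leading order. It describes a burst of diffusivity lasting a time of order $(\ell/\lambda)^{1/3}$. This is long compared with the correlation time of $D$, but short compared with the time $\ell/V'(\ell)$ in which the force pulls the particle back.

## VI. Strong force field in Eq. (1)

Let $Z$ be the stationary position for the exactly harmonic force $V'=\kappa x$. In our units, Eq. (15) of Ref. [8] reads

$$\langle e^{ikZ}\rangle=\left[\frac{(z/2)^{\nu}}{\Gamma(\nu+1)I_\nu(z)}\right]^{n/2},\qquad\nu=\frac1\kappa-1,\quad z=\frac{\sqrt2|k|}{\kappa}.\tag{25}$$

By the product formula for $I_\nu$, this equals $\prod_m(1+k^2/k_m^2)^{-n/2}$ with $k_m=\kappa j_{\nu,m}/\sqrt2$. Thus $Z$ has exponential moments of all orders below $k_1$. It is also the sum of a gamma variable of rate $k_1$ and an independent variable. Therefore $-\ln\mathrm{Prob}(Z\ge\ell)\simeq k_1\ell$.

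For a general force with $\alpha=2$, put $r(x)=\kappa x-V'(x)=o(|x|)$. Integrating Eq. (1) in the stationary state gives

$$x(0)=Z+\int_0^\infty e^{-\kappa t}\,r(x(-t))\,dt,\tag{26}$$

where $Z$ is driven by the same noises. Equation (17), applied to $x$ and to $-x$, shows that $\langle e^{|x|/2}\rangle<\infty$. By Jensen's inequality, the integral in Eq. (26) then has exponential moments of every order. The probability that its modulus exceeds $\varepsilon\ell$ thus decays faster than any exponential. Hence $x$ and $Z$ have the same decay rate, which is the fourth line of Eq. (7).

For $\alpha>2$, let $w(x)\ge1$ be smooth, constant for $x\le0$, and equal to $\sqrt{\kappa x^\alpha/\alpha}$ for large $x$. Take

$$\varphi=(1-\varepsilon)\,w\,G(z),\qquad z=\frac Dw,\qquad G(z)=z+\frac1{z+\varepsilon}\ge2-\varepsilon .\tag{27}$$

Then $q=(1-\varepsilon)G'$ and $p=(1-\varepsilon)w'(G-zG')$, where $1/(1+z)\le G-zG'\le2/z$.

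We estimate the terms of Eq. (10) for large $x$. Since $V'\simeq2ww'$, we have $p(Dp-V')\le-cww'^2/(1+z)$. The function $q$ is bounded, and it stays in a compact subset of $(0,1)$ for $z\ge2$. Thus $2D(q^2-q)\le-c(1+z)w+Cw$. Next,

$$D\partial_xp=(1-\varepsilon)\left[ww''z(G-zG')+w'^2z^3G''\right]=O(w'^2),$$

and $nq+2D\partial_Dq$ is bounded. The inequality of arithmetic and geometric means now gives, uniformly in $D$,

$$H\le-2c\,ww'+C(w+w'^2).$$

This tends to $-\infty$, because $w'\to\infty$ and $w/w'\to\infty$. For $x<x_*$ we have $H_+e^\varphi\le Ce^{(1-\varepsilon)D}$, which is integrable. Equation (11) gives $P(\ell)\le Ce^{-(1-\varepsilon)(2-\varepsilon)w(\ell)}$.

For the lower bound, fix $J$ and take $x_j=j\ell/J$ for $j\ge1$. Let $h_j$ be the maximum of $V'$ on $|x-x_{j-1}|\le5\Delta_j$, and put $\tau_j=\Delta_j/h_j$. Then Eq. (12) holds and $T=O(\ell^{2-\alpha})\to0$.

Here we take $y=\bar ye_1+\tilde y$ with the constant $\bar y^2=\sqrt{V(\ell)}$, where $\tilde y$ is the stationary process (3) conditioned on $|\tilde y|\le1$ throughout $[0,T]$. The conditioning event is symmetric, and its probability is bounded below. The Cameron-Martin formula therefore gives $\mathcal K(Q)\le(1+T/2)\bar y^2+C$. Also, $s_j\simeq\bar y^2\tau_j$ uniformly over the paths. Equation (13) becomes

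$$-\ln P(\ell)\le[1+o(1)]\Big(\bar y^2+\bar y^{-2}\sum_jh_j\Delta_j\Big).$$

The ratio $\sum_jh_j\Delta_j/V(\ell)$ tends to one as $\ell\to\infty$ and then $J\to\infty$. This completes the proof of Eq. (7).

## VII. Escape from a potential well

We now restore the temperature. Consider a well with its bottom at $0$ and barrier tops at $x_-<0<x_+$. That is, $V'$ vanishes at these three points and $xV'(x)>0$ elsewhere in $(x_-,x_+)$. The particle starts at $x=0$ with stationary $y$, and $t_e$ is its exit time from $(x_-,x_+)$.

Model II is ordinary diffusion run with the clock $\int_0^tD\,dt'\simeq nt/2$ [6]. It therefore inherits the Arrhenius law [16]: in probability, as $\mathcal T\to0$,

$$k_B\mathcal T\ln t_e\to\min_\pm V(x_\pm).\tag{28}$$

For Model I, put $\epsilon=\sqrt{k_B\mathcal T}$ and $Y=\sqrt\epsilon\,y$. The equations become $\dot x=-V'+\sqrt{2\epsilon}\,|Y|\xi$ and $\dot Y=-Y+\sqrt\epsilon\,\eta$. Both noises now have strength $\epsilon$, and the action of a path is

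$$I=\int\left[\frac{(\dot x+V')^2}{4|Y|^2}+\frac{|\dot Y+Y|^2}{2}\right]dt,\tag{29}$$

with the convention $0/0=0$. Let $S_\pm$ be the infimum of $I$ over paths of any duration that start at $(x,Y)=(0,0)$, stay in $x_-\le x\le x_+$, and end at $x=x_\pm$. Appendix C shows that, in probability,

$$\sqrt{k_B\mathcal T}\,\ln t_e\to S:=\min(S_-,S_+).\tag{30}$$

For a well of any shape, the actions satisfy

$$\max\left\{\frac{|x_\pm|}{\sqrt2},\,2\sqrt{V(x_\pm)}\right\}\le S_\pm\le\frac{|x_\pm|}{\sqrt2}+2\sqrt{V(x_\pm)} .\tag{31}$$

To prove the lower bounds, write $D=|Y|^2$ and take a function $\varphi(x,D)$ with derivatives $p$ and $q$. Completing the two squares in Eq. (29) gives

$$I\ge\varphi(\text{end})-\varphi(\text{start})-\int H_0\,dt,\qquad H_0=D(p^2+2q^2-2q)-V'p .$$

The choice $\varphi=|x|/\sqrt2+D/2$, with $p=0$ at $x=0$, has $H_0\le0$ and gives the first bound. The choice $\varphi=\min_{D'\ge D}[D'+(V+\delta)/D']$ has $0\le q<1$ and $p=V'/\max\{D,\sqrt{V+\delta}\}$. Again $H_0\le0$, and $\delta\to0$ gives the second bound.

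For the upper bound, keep $x=0$, move $Y$ slightly away from zero, and follow $\dot Y=Y$ until $D=\sqrt{V(x_\pm)}$. This costs $D$, up to an arbitrarily small error. Then hold $Y$ fixed and move toward $x_\pm$ with speed $\sqrt{V'^2+2D^2}$. The cost per unit length is

$$\frac{|V'|+\sqrt{V'^2+2D^2}}{2D}\le\frac{|V'|}{D}+\frac1{\sqrt2},$$

and integration proves Eq. (31).

The two sides of Eq. (31) differ by at most a factor of two, and they agree asymptotically in both extremes. For a high and narrow barrier, $S_\pm\simeq2\sqrt{V(x_\pm)}$. For a low and wide barrier, $S_\pm\simeq|x_\pm|/\sqrt2$, so the escape exponent is set by the distance to the barrier and not by its height.

## VIII. Conclusion

We have extended the analysis of the two random diffusivity models of Ref. [6] from constant and harmonic forces to nonlinear ones. With the FDT, the Boltzmann tail and the Arrhenius law survive. Without it, they are replaced by Eqs. (7) and (30).

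Equation (7) also shows where two common approximations are valid. Replacing $D$ by its mean predicts $-\ln P\simeq2V/n$, which is correct for $\alpha<1$. Superstatistics predicts $-\ln P\simeq\min_D(D+V/D)=2\sqrt V$, which is correct for $\alpha>2$. For $1<\alpha<2$, both give the wrong power of $\ell$. The frozen tail found there differs from that of Ref. [11]: the force is never switched off, and the regime both begins at a finite force and ends at the harmonic potential.

The results concern logarithms of probabilities and times. The prefactors, and the crossover near $\kappa=F_c$, remain to be determined.

## Appendix A: Proof of Eqs. (13) and (15)

Choose $R$ so that $V'\le0$ for $x\le1-R$ and $\mathrm{Prob}(x\ge1-R)>0$. We first show that, for almost every $y_0$,

$$\mathrm{Prob}\big(x(0)\ge-R\mid y(0)=y_0\big)\ge\frac c{1+|y_0|}.\tag{A1}$$

There is a bounded set $U$ of positive measure such that $\mathrm{Prob}(x\ge1-R\mid y)\ge c$ for $y\in U$. Put $t_0=\lceil\ln(2+|y_0|)\rceil$. The OU process is reversible, so given $y_0$, the variable $y(-t_0)$ is Gaussian with a mean of norm at most one and a variance of order one. It lies in $U$ with probability at least $c$.

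The conditional mean of $s=\int_{-t_0}^0D\,dt$ is at most $C(1+|y_0|)^2$. By Markov's inequality, with a larger $C$, the events $y(-t_0)\in U$ and $s\le C(1+|y_0|)^2$ occur together with probability bounded below.

Given such a path of $y$, we have $x(-t_0)\ge1-R$ with probability at least $c$. Independently, the noise integral $\int\sqrt{2D}\,\xi\,dt$ ends within distance one of its running maximum with probability at least $c/(1+|y_0|)$, by the reflection principle. The drift is nonnegative below $1-R$, so these two events imply $x(0)\ge-R$. This proves Eq. (A1).

Now condition on the path of $y$ on $[0,T]$. On block $j$, the noise integral is a Brownian motion $W(s)$ of variance $2s$, with $0\le s\le s_j$. Consider the event

$$|W(s)-m_js/s_j|\le m_j\ \text{ for all }s,\qquad|W(s_j)-m_j|\le1 .\tag{A2}$$

This is a symmetric set of paths shifted by $m_js/s_j$. By the Cameron-Martin formula and Jensen's inequality, its probability is at least $e^{-m_j^2/4s_j}$ times that of the unshifted set.

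Testing against the first Dirichlet eigenfunction shows that $W$ stays in $[-m_j,m_j]$ with probability at least $e^{-\pi^2s_j/4m_j^2}$. The surviving density is even and unimodal, so at least a fraction $1/m_j$ of it lies in $[-1,1]$. The event (A2) therefore has probability at least

$$m_j^{-1}\exp\left(-\frac{m_j^2}{4s_j}-\frac{3s_j}{m_j^2}\right).\tag{A3}$$

On this event, let $z(t)=x_{j-1}+W-h_jt$, with $t$ measured from the start of the block. This path stays within $2m_j$ of $x_{j-1}$ and ends at or above $x_j$. By Eq. (12),

$$\frac d{dt}(z-x)=V'(x)-h_j\le V'(x)-V'(z).$$

If $x\ge x_{j-1}$ at the start of the block, Gronwall's inequality gives $x\ge z$ throughout it.

Thus $P(\ell)\ge\langle e^{\mathcal G}\rangle$, where $e^{\mathcal G}$ is the product of the right-hand side of Eq. (A1) and the factors (A3). The Gibbs inequality $\ln\langle e^{\mathcal G}\rangle\ge\langle\mathcal G\rangle_Q-\mathcal K(Q)$ gives Eq. (13).

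To prove Eq. (15), let $\mu_i$ be the eigenvalues of the covariance operator of $\tilde y$ on block $j$. Its kernel is $e^{-\omega|t-t'|}/2\omega$ in each component. Hence $\mu_i\le\mu:=\omega^{-2}$ and $\sum_i\mu_i=\mu d$, with $d=n\omega\tau_j/2>4$. Let $\bar y_i$ be the coefficients of $\bar ye_1$ in the eigenbasis, and put $\gamma=\sum_i\bar y_i^2/\mu$. For $\zeta>0$ and $v=2\zeta\mu/(1+2\zeta\mu)$, concavity of the logarithm gives

$$\langle e^{-\zeta s_j}\rangle_Q=\prod_i\frac{e^{-\zeta\bar y_i^2/(1+2\zeta\mu_i)}}{\sqrt{1+2\zeta\mu_i}}\le(1-v)^{d/2}e^{-\gamma v/2}.$$

Integrating over $\zeta$ and using $1-v\le e^{-v}$, we find

$$\left\langle\frac1{s_j}\right\rangle_Q\le\frac1{2\mu}\int_0^1(1-v)^{d/2-2}e^{-\gamma v/2}dv\le\frac1{\mu(d+\gamma-4)},$$

which is Eq. (15).

## Appendix B: The constant $c_\alpha$

Write the functional in Eq. (9) as $I_1+I_2$, with $I_1$ the derivative term. It is finite for $\rho=[u(1-u)]^{2/3}$. A minimizer exists by weak compactness in $H_0^1$ and Fatou's lemma. Replacing it by its least concave majorant increases neither term, so we may take it concave. It is then positive on $(0,1)$, and there it is a smooth solution of the Euler-Lagrange equation

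$$\rho''=-\sqrt2\,g/\rho^2 .\tag{B1}$$

Minimality under multiplication of $\rho$ by a constant gives $I_2=2I_1$.

For Eq. (23), put $b_0=\rho'/(2\sqrt2)$ and $\beta_0=\sqrt g/(\sqrt2\rho)$. Equation (B1) says that $b_0'=-\beta_0^2$, and

$$\sqrt2\int_0^1\left(\beta_0\sqrt g-b_0^2\right)du=2I_2-I_1=I_1+I_2=c_\alpha .$$

To obtain compact support, take $\beta=\chi\beta_0$ with smooth cutoffs $\chi$ increasing to one. Put $b(u)=-\int_{u_0}^u\beta^2du'$, where $u_0$ is the maximum point of $\rho$. Then $|b|\le|b_0|$, and the right-hand side of Eq. (23) tends to $c_\alpha$ by dominated convergence.

For Eq. (24), replace $\rho$ by $\rho+\varepsilon[u(1-u)]^{2/3}$. This changes the functional arbitrarily little and makes $1/\rho$ integrable. Define $dt=du/(\sqrt2\rho)$ and $Y=\sqrt\rho$. Then $Y$ is admissible, and the integral in Eq. (24) equals $I_1+I_2$.

For $\alpha=1$, this change of variables applies to every $\rho$ with a finite functional. Wirtinger's inequality bounds the integral in Eq. (24) below by $\pi^2/(2\sqrt2T_0^2)+T_0/\sqrt2$, with equality for a sine. The minimum is at $T_0=\pi^{2/3}$ and gives $c_1$ in Eq. (9).

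## Appendix C: Proof of Eq. (30)

We adapt the Freidlin-Wentzell argument [16], which needs care here because the noise on $x$ vanishes at $Y=0$.

Fix $L$ with $L^2>S+2$. By the Gaussian tail of the maximum of $|y|$ on unit time intervals, the probability that $|Y|$ reaches $L$ before time $e^{(S+1)/\epsilon}$ tends to zero. Nearly optimal paths for $S$ also stay in $|Y|<L$, since $|\dot Y+Y|^2/2\ge d|Y|^2/dt$. We may therefore work in the box $[x_-,x_+]\times\{|Y|\le L\}$, and make the coefficients bounded and Lipschitz by changing them outside a neighborhood of it.

For such coefficients, degenerate or not, the paths on a finite time interval satisfy a large deviation principle with speed $1/\epsilon$ and good rate function $I$. The bounds for open and closed sets are uniform over compact sets of starting points (Ref. [17], Theorem 5.6.7 and Corollary 5.6.15).

Two kinds of motion have action $O(\delta)$ for small $\delta$.

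(i) Any two points within $\delta$ of the origin can be joined in time $3$. In the first and third units of time, move $Y$ linearly to and from $\sqrt\delta\,e_1$, while $x$ obeys $\dot x=-V'$. In the second unit, hold $Y$ fixed and move $x$ linearly by the required distance, which is $O(\delta)$.

(ii) From any point of the box with $|x-x_\pm|\le\delta$, the particle can leave $[x_-,x_+]$ within time $2$. If $|Y|<\sqrt\delta$, first raise it to $\sqrt\delta$ as in (i). Then let $Y$ decay freely for a unit time, while $x$ moves linearly past $x_\pm$.

In both cases $V'=O(\delta)$ along the path, which gives the stated cost.

For the upper bound on $t_e$, start anywhere in the box. Either (ii) applies, or the noiseless flow reaches the $\delta$-ball around the origin in a uniformly bounded time. In the latter case, use (i), then a nearly optimal path for $S$, and then (ii). For small $\epsilon$, exit within a fixed time thus has probability at least $e^{-(S+C\delta)/\epsilon}$, uniformly in the starting point. By the Markov property, $\mathrm{Prob}(t_e>e^{(S+2C\delta)/\epsilon})\to0$.

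For the lower bound, let $\mathcal B$ be the smaller box with $x_-+\delta\le x\le x_+-\delta$. The noiseless flow carries all of $\mathcal B$ into the open $\delta$-ball within a fixed time. By compactness, paths of that duration that stay in $\mathcal B$ and avoid the ball have action at least some $c>0$. Hence there is a time $t_1$ such that all paths of duration $t_1$ with this property have action greater than $S$.

A path that visits the ball and then reaches $x=x_\pm\mp\delta$ within $\mathcal B$ has action at least $S-C\delta$, because (i) and (ii) extend it to a path admissible for $S$. Consider now the closed set of paths that reach $x=x_\pm\mp\delta$ at some time in $[t_1,t_1+1]$ and stay in $\mathcal B$ until then. Each has action at least $S-C\delta$, whether or not it visits the ball. For small $\epsilon$, this set therefore has probability at most $e^{-(S-2C\delta)/\epsilon}$ from any starting point in $\mathcal B$.

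Reaching $x_\pm\mp\delta$ before time $t_1$ has vanishing probability, since the initial point tends to the origin. Summing over unit time intervals gives $\mathrm{Prob}(t_e<e^{(S-3C\delta)/\epsilon})\to0$. As $\delta$ is arbitrary, Eq. (30) follows.
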